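\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VB}{\mathbb{V}}
\newcommand{\HB}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cone}{c^{\circ}}

\begin{document}
\title[Hodge genera and monodromy]{Hodge genera of algebraic varieties with arbitrary monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

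\begin{abstract}
Cappell, Maxim and Shaneson computed the behavior of Hodge genera and Hirzebruch classes under a proper algebraic map whose target has simply connected strata. We determine what remains of their formulae without this hypothesis. A self-dual form of the formulae holds modulo $(1+y)^2$ for every map, and no formula with local coefficients holds modulo $(1+y)^3$. Over a projective base, the original formulae hold after every base change if and only if certain equivariant Chern characters of Hodge bundles vanish. When the closures of the strata have smooth normalizations, the formula for a perverse direct image holds if and only if its local systems have finite monodromy and extend over these normalizations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the effect of monodromy on the behavior of Hodge genera, and of the corresponding characteristic classes, under proper maps of complex algebraic varieties. Following the announcement \cite{CS}, Cappell, Maxim and Shaneson \cite{CMS} expressed these invariants of the domain through the singularities of the map. They assume that all strata of the target are simply connected. Both the assumption and the conclusion fail already for the map $z\mapsto z^2$ of $\PP^1$. We give formulae that need no such assumption, and we find necessary and sufficient conditions for the original ones.

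Let $f:X\to Y$ be a proper map with $Y$ irreducible. Let $\VV$ be the set of connected strata of $Y$ in an algebraic Whitney stratification of $f$, ordered by $W\le V$ if $W\subset\bar V$. Write $S$ for the open stratum, $F_V$ for a fiber over $V$, $F=F_S$, and $\cone L_{W,V}$ for the open cone on the link of $W$ in $\bar V$. For $X$ pure-dimensional and all strata simply connected, the formula of \cite{CMS} is
\begin{multline}\label{CMS}
f_*IT_y(X)=IT_y(Y)\cdot I\chi_y(F)\\
+\sum_{V<S}\widehat{IT}_y(\bar V)\cdot\Big(I\chi_y(f^{-1}(\cone L_{V,Y}))-I\chi_y(F)\cdot I\chi_y(\cone L_{V,Y})\Big),
\end{multline}
where $\widehat{IT}_y(\bar V)=IT_y(\bar V)-\sum_{W<V}\widehat{IT}_y(\bar W)\cdot I\chi_y(\cone L_{W,V})$. There is a companion formula for $f_*T_y(X)$. For compact $Y$, taking degrees gives formulae for $I\chi_y(X)$ and $\chi_y(X)$.

Several results go beyond trivial monodromy. At $y=-1$ no hypothesis is needed \cite{CMS0}. Formulae of Atiyah--Meyer type, which compute twisted classes from Hodge bundles and their logarithmic extensions, are given in \cite{CLMS,MS,Sch}. In \cite{CLMS} it is shown that $\chi_y$ is multiplicative for a smooth projective family over a projective base when the monodromy preserves the Hodge filtration, and that this fails over an open base. Equivariant classes, and correction terms for global orbifolds, are developed in \cite{CMSS}. Congruences modulo $4$ and $8$ for fiber bundles, based on the symmetry $y\leftrightarrow y^{-1}$, appear in \cite{Yo,RY,MY}. We know of no earlier converse to \eqref{CMS}, and of no formula with local coefficients for all maps that goes beyond the value $y=-1$.

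Our tools are Saito's mixed Hodge modules, the Lefschetz--Riemann--Roch theorem, and the positivity of Hodge bundles. The facts about mixed Hodge modules that we need are listed in \S\ref{prelim}. We now describe the sections and state the results.

In \S\ref{genera} we discuss genera. Over a curve, multiplicativity for a variation of Hodge structures turns into an inequality, and we identify the case of equality. For general maps, we average each local term of \eqref{CMS} with its version with compact supports. Put
\[
I\chi^s_y=\tfrac12(I\chi_y+I\chi_y^c),\qquad
\widetilde{IT}_y(\bar V)=IT_y(\bar V)-\sum_{W<V}\widetilde{IT}_y(\bar W)\cdot I\chi^s_y(\cone L_{W,V}).
\]

\begin{thm}\label{A}
Let $X$ be pure-dimensional. With no assumption on the strata,
\begin{multline}\label{sym}
f_*IT_y(X)\equiv IT_y(Y)\cdot I\chi_y(F)\\
+\sum_{V<S}\widetilde{IT}_y(\bar V)\cdot\Big(I\chi^s_y(f^{-1}(\cone L_{V,Y}))-I\chi_y(F)\cdot I\chi^s_y(\cone L_{V,Y})\Big)
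\end{multline}
modulo $(1+y)^2$. The analogous congruence for $f_*T_y(X)$ holds for every $X$. If all strata are simply connected, the right hand sides of \eqref{CMS} and \eqref{sym} coincide, and \eqref{sym} is an equality. The exponent $2$ cannot be raised by any choice of coefficients depending only on the analytic germs of $f$ over points of $Y$.
\end{thm}

In \S\ref{Grot} we work in the Grothendieck group of mixed Hodge modules. Our main technical result, Theorem \ref{main}, identifies the elements all of whose pull-backs have zero Hirzebruch class. It is applied to maps in \S\ref{classes}, as follows.

Let $m$ be $f_*[IC'^H_X]$ or $f_*[\Q^H_X]$, where $IC'_X=IC_X[-\dim X]$. The difference of the two sides of \eqref{CMS}, or of its companion, is the Hirzebruch class $MHT_y(m^\natural)$ of an element $m^\natural\in K_0(MHM(Y))$ defined in \eqref{nat}. We say that the formula \emph{holds after the base change} $\beta:Y'\to Y$ if $MHT_y(\beta^*m^\natural)=0$. For genera we take the degree of this class.

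Suppose that $Y$ is projective. On each stratum $V$, the element $m^\natural$ is a virtual variation of Hodge structures. Choose a finite Galois cover of $V$, with group $G_V$, on which the monodromy at infinity is unipotent, and an equivariant compactification $\pi_V:P_V\to Y$ of this cover as in Definition \ref{model}. The equivariant Chern characters of the extended Hodge bundles give classes
\[
\gamma_{V,g}\in H^{2*}(P_V^g;\C)[y^{\pm1}],\qquad g\in G_V,
\]
on the fixed loci. Let $\tau_{V,g}$ be the logarithmic Atiyah--Singer class \eqref{tau}, and let $\Psi$ multiply $H_{2k}$ by $(1+y)^{-k}$.

\begin{thm}\label{B}
Let $f:X\to Y$ be any proper map to an irreducible projective variety. Consider \eqref{CMS}, for $X$ pure-dimensional, or its companion for $T_y(X)$.
\begin{enumerate}
\item The left hand side minus the right hand side equals
\[
\sum_{V\in\VV}\frac1{|G_V|}\sum_{g\in G_V}\pi_{V*}\Psi\big(\gamma_{V,g}\,\tau_{V,g}\cap[P_V^g]\big).
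\]
\item The formula for classes holds after every base change to a projective variety if and only if all $\gamma_{V,g}$ are zero.
\item The formula for genera holds after every base change to a projective variety if and only if all $\gamma_{V,g}$ are numerically trivial.
\end{enumerate}
\end{thm}

Part (1) combines the logarithmic formula of \cite{Sa,MS,Sch} with the equivariant theory of \cite{CMSS}. The main point is the necessity in (2) and (3): no correction term can remain hidden under all base changes.

The classes $\gamma_{V,g}$ are alternating sums over cohomological degrees. Within a single perverse degree, positivity yields a condition on the monodromy alone, and no base change is needed. The formula of \cite[Theorem 3.2]{CMS} makes sense for any $\VV$-constructible mixed Hodge module $M$, where it gives the assertion $MHT_y([M]^\natural)=0$.

\begin{thm}\label{C}
Let $Y$ be projective, and assume that each $\bar V$ has smooth normalization. Let $M$ be a perverse cohomology module of $f_*IC_X^H$ or of $f_*\Q_X^H$. Then the formula holds for $M$ if and only if, for each composition factor $IC^H_{\bar V}(\VB)$ of $M$, the local system $\VB$ has finite monodromy and extends to the normalization of $\bar V$. If the formula holds modulo $(1+y)^3$, or for one real value $y<-1$, then it holds identically.
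\end{thm}

Theorem \ref{perv} proves this under a weaker assumption on the normalizations. For semismall maps from smooth varieties it is a converse to \eqref{CMS} itself. One might hope that finite, unramified monodromy is necessary for \eqref{CMS} in general. This is false. We close with examples showing that neither the separation of degrees nor the assumption on singularities can be removed from Theorem \ref{C}.

\section{Genera}\label{genera}

Throughout, $t=-y$. For a mixed Hodge structure $\HB$ we put $\chi_y(\HB)=\sum_p\dim Gr_F^p\HB\cdot t^p$. A \emph{variation} is a finite direct sum of polarizable variations of pure $\Q$-Hodge structures with quasi-unipotent monodromy at infinity. It is \emph{integral} if its monodromy preserves a lattice. For a variation $\VB$ on a connected smooth variety $U$, we write $\chi_y(\VB)$ for the genus of a stalk, and $\chi_y^c(U;\VB)=\sum_i(-1)^i\chi_y(H^i_c(U;\VB))$.

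\subsection{Families over a curve}

Let $C$ be a connected smooth projective curve, and let $\VB$ be a variation on a dense Zariski-open subset $U$. Set
\[
\delta(U;\VB)=\chi_y^c(U;\VB)-\chi^c_y(U)\cdot\chi_y(\VB).
\]
Let $\overline\VB$ be Deligne's extension to $C$ whose residues have eigenvalues in $(-1,0]$.

\begin{prop}\label{curve}
We have
\begin{equation}\label{delta}
\delta(U;\VB)=(1-t)\sum_pt^p\deg Gr^p_F\overline\VB=(1-t)\big(A_0(t)+(t-1)A_1(t)\big),
\end{equation}
where $A_0$ and $A_1$ are Laurent polynomials with non-negative coefficients. If $\VB$ is integral, then $A_0=A_1=0$ if and only if $\VB$ has finite monodromy and extends to a local system on $C$.
\end{prop}

\begin{proof}
The first equality is Riemann--Roch applied to Saito's formula \eqref{log} below. Put $d_p=\deg F^p\overline\VB$, and choose $p_0$ with $F^{p_0}\overline\VB=\overline\VB$. Summation by parts gives the second equality, with
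\[
A_0=d_{p_0}t^{p_0},\qquad A_1=\sum_{p>p_0}d_pt^{p-1}.
\]

The integer $d_{p_0}$ is minus the sum of the traces of the residues. It is therefore non-negative, and it is zero exactly when all local monodromies are unipotent.

Suppose that they are unipotent. Then $d_p$ is the integral over $U$ of the Chern form of $\det F^p$ for the Hodge metric. This form is a positive multiple of the square norm of the map $Gr_F^p\to Gr_F^{p-1}\otimes\Omega^1_U$ induced by the connection; see \cite{Gr,Schm,Pe}. So $d_p\ge0$, with equality only if $F^p$ is flat. In general, take a cover $\rho:C'\to C$ that makes the local monodromies unipotent. Then $F^p\overline{\rho^*\VB}\subset\rho^*F^p\overline\VB$, so again $d_p\geq 0$.

If all $d_p$ vanish, the local monodromies are thus unipotent and the Hodge filtration is flat. The monodromy then preserves the positive definite Hodge form. If it also preserves a lattice, it is finite, and the local monodromies are trivial. Conversely, a variation on $C$ with finite monodromy is constant on a finite \'etale cover, so all $d_p$ vanish.
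\end{proof}

\begin{cor}\label{ineq}
For real $y<-1$ we have $\chi_y^c(U;\VB)\le\chi_y^c(U)\cdot\chi_y(\VB)$. If a positive linear combination of expressions \eqref{delta} vanishes at one such $y$, or is divisible by $(1+y)^3$, then $A_0=A_1=0$ in each of them.
\end{cor}

\begin{proof}
The combination again has the form $(1-t)(A_0+(t-1)A_1)$ with non-negative coefficients. For $t>1$ the second factor is a sum of non-negative terms. Divisibility by $(1-t)^3$ gives first $A_0(1)=0$, hence $A_0=0$, and then $A_1(1)=0$.
\end{proof}

\subsection{Proper maps of complex algebraic varieties}

Let $f$ and $\VV$ be as in the introduction. The mixed Hodge structures on the (intersection) cohomology of $\cone L_{V,Y}$ and of its preimage, with closed or compact supports, are specified in \S\ref{stalks}. Put $\chi_y^s=\frac12(\chi_y+\chi_y^c)$. For compact $Y$, let $\widetilde{I\chi}_y(\bar V)$ be the degree of $\widetilde{IT}_y(\bar V)$.

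\begin{thm}\label{genus}
If $Y$ is compact, then modulo $(1+y)^2$,
\[
\chi_y(X)\equiv I\chi_y(Y)\chi_y(F)+\sum_{V<S}\widetilde{I\chi}_y(\bar V)\Big(\chi^s_y(f^{-1}(\cone L_{V,Y}))-\chi_y(F)\,I\chi^s_y(\cone L_{V,Y})\Big).
\]
For $X$ pure-dimensional, the same holds with $I\chi_y$ and $I\chi_y^s$ in place of $\chi_y$ and $\chi_y^s$.
\end{thm}

The proof is given in \S\ref{push}. The averaging is needed. For $z\mapsto z^2$, the original formula would give $2(1-y)-2$ for $\chi_y(\PP^1)=1-y$, an error of $1+y$. The averaged formula gives $2(1-y)-(1-y)$, which is correct.

\begin{prop}\label{planes}
There is no rule attaching an element $\lambda(f,v)\in\C[[1+y]]$ to the isomorphism class of the analytic germ of $f$ over a point $v\in Y$, such that
\[
\chi_y(X)\equiv\sum_{V\in\VV}\lambda(f,v)\cdot\chi_y^c(V)\pmod{(1+y)^3}\qquad(v\in V)
\]
for all finite maps of smooth projective surfaces.
\end{prop}

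\begin{proof}
Let $X_k\to\PP^2$ be the double cover branched along a smooth curve $B_k$ of degree $2k$. Only two germs occur, and they do not depend on $k$. A rule as stated would thus give $\chi_y(X_k)\equiv a\,\chi_y(\PP^2)+b\,\chi_y(B_k)$ with $a,b$ independent of $k$.

We have $\chi_y(B_k)=k(3-2k)(1-y)$ and $\chi(\OO_{X_k})=2+\frac12k(k-3)$, and $X_k$ has Euler characteristic $6-2k(3-2k)$. Hence
\[
\chi_y(X_k)=2\chi_y(\PP^2)-\tfrac12(1-y)\chi_y(B_k)-\tfrac12k^2(1+y)^2 .
\]
Comparing coefficients of $(1+y)^2$ would express $k^2$ as a linear combination of $1$ and $k(3-2k)$, which is impossible.
\end{proof}

In these examples the closures of the strata are smooth. So the proposition also excludes formulae written in terms of the genera $I\chi_y(\bar V)$.

\section{Grothendieck groups of algebraic mixed Hodge modules}\label{Grot}

\subsection{Preliminaries}\label{prelim}

The group $K_0(MHM(Y))$ is a $\Z[t^{\pm1}]$-module, with $t$ acting as the Tate twist by $-1$. The transformations
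\[
MHC_y(M)=\sum_p[gr^F_{-p}DR(M)]\,t^p,\qquad MHT_y=\Psi\circ td_*\circ MHC_y
\]
of \cite{BSY} are $\Z[t^{\pm1}]$-linear and commute with proper push-forward. Let $T_k(m)$ be the component of $MHT_y(m)$ in $H^{BM}_{2k}$. We regard a variation as a complex of mixed Hodge modules whose underlying complex is a local system in degree $0$. The following four facts will be used.

\smallskip
(a) \emph{The value at $y=-1$} \cite[\S5]{Sch}. The class $T_k(m)$ lies in $H^{BM}_{2k}(Y;\Q)[t^{\pm1}]$. Its value at $t=1$ is the MacPherson--Chern class $c_k(\chi(m))$ of the stalkwise Euler characteristic of $m$.

\smallskip
(b) \emph{Duality} \cite[\S5]{Sch}. The duality $\DD$ of mixed Hodge modules corresponds under $MHC_y$ to Grothendieck duality together with $t\mapsto t^{-1}$. Grothendieck duality multiplies $td_k$ by $(-1)^k$. Taking $\Psi$ into account,
\begin{equation}\label{dual}
T_k(\DD m)(t)=t^{-k}\,T_k(m)(t^{-1}).
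\end{equation}

\smallskip
(c) \emph{Logarithmic complexes} \cite[\S\S3.10--3.11]{Sa}, see also \cite{MS,Sch}. Let $P$ be smooth, $D$ a simple normal crossing divisor, $j:P\setminus D\to P$ the inclusion, and $\VB$ a variation on $P\setminus D$. The Hodge filtration extends by subbundles to the Deligne extension $\overline\VB$ with residue eigenvalues in $(-1,0]$. The logarithmic de Rham complex of $\overline\VB(-D)$ is naturally filtered quasi-isomorphic to $DR(j_!\VB)$. So, with $\EE(\VB)=\sum_pt^p[Gr_F^p\overline\VB]$,
\begin{equation}\label{log}
MHC_y(j_!\VB)=\EE(\VB)\cdot\lambda_y(\Omega^1_P(\log D))\cdot[\OO(-D)].
\end{equation}
The bundles $Gr_F^p\overline\VB$ commute with pull-back by maps transversal to the strata of $D$. If the local monodromies are unipotent, they commute with pull-back by all maps of normal crossing pairs. We extend $\EE$ linearly to virtual variations.

\smallskip
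(d) \emph{Invariants} \cite[Theorem 1.3]{CMSS}. Let a finite group $G$ act on a projective variety $P$, let $\pi:P\to Y$ be $G$-invariant, and let $M$ be an equivariant complex of mixed Hodge modules on $P$. Then
\begin{equation}\label{inv}
MHT_y\big((\pi_*M)^G\big)=\frac1{|G|}\sum_{g\in G}\pi_*\Psi\,td_*(g)\big(MHC^G_y(M)\big).
\end{equation}
Here $MHC_y^G$ is the equivariant lift of $MHC_y$. The transformation $td_*(g)$ of \cite{BFQ} takes values in $H_{2*}(P^g;\C)$, and $td_*(1)=td_*$. For $P$ smooth and $\FF$ an equivariant vector bundle,
\[
td_*(g)(\FF)=\frac{ch_g(\FF)}{ch_g(\lambda_{-1}N_g^*)}\,td(P^g)\cap[P^g].
\]
In this formula $N_g$ is the normal bundle of $P^g$, and $ch_g(\FF)=\sum_\mu\mu\cdot ch(\FF_\mu)$, where $\FF_\mu$ is the $\mu$-eigenbundle of $g$ on $\FF|_{P^g}$.

\subsection{Stalks and costalks}\label{stalks}

Let $K(Y,\VV)\subset K_0(MHM(Y))$ be generated by the $\VV$-constructible complexes. Since $\VV$ is a Whitney stratification, this group is stable under $\DD$, and it is generated by $\VV$-constructible pure modules. It contains the classes $I_V=[IC'^H_{\bar V}]$.

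Let $j_V:V\to Y$ and $i_v:\{v\}\to V$ be the inclusions. For $m\in K(Y,\VV)$, passing to cohomology and to $Gr^W$ shows that $m_V:=j_V^*m$ is a virtual variation. Moreover $m=\sum_Vj_{V!}m_V$. Define
\[
e_V(m)=\chi_y(i_v^*j_V^*m),\qquad s_V(m)=\tfrac12\big(\chi_y(i_v^*j_V^*m)+\chi_y(i_v^*j_V^!m)\big).
\]
These polynomials do not depend on $v\in V$. The functors $i_v^*j_V^*$ and $i_v^*j_V^!$ compute the hypercohomology of the normal slice $\cone L_{V,Y}$, with closed and with compact supports respectively. They provide the mixed Hodge structures used in Theorems \ref{A} and \ref{genus}. For instance, $e_W(I_V)=I\chi_y(\cone L_{W,V})$ and $s_W(I_V)=I\chi^s_y(\cone L_{W,V})$.

Both $e_W(I_V)$ and $s_W(I_V)$ equal $1$ for $W=V$, and both vanish unless $W\le V$. As in \cite{CMS}, define inductively, now for all $V\in\VV$ and allowing the denominator $2$,
\[
\widehat I_V=I_V-\sum_{W<V}e_W(I_V)\,\widehat I_W,\qquad
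\widetilde I_V=I_V-\sum_{W<V}s_W(I_V)\,\widetilde I_W .
\]
By induction, $e_W(\widehat I_V)=s_W(\widetilde I_V)=\delta_{W,V}$. Hence $\sum_Ve_V(m)\widehat I_V$ is the unique linear combination of the $I_V$ that has the same polynomials $e_W$ as $m$. The same holds for $\sum_Vs_V(m)\widetilde I_V$ and the polynomials $s_W$. Put
\begin{equation}\label{nat}
m^\natural=m-\sum_{V\in\VV}e_V(m)\,\widehat I_V .
\end{equation}
Expanding $\widehat I_S$ gives
\begin{equation}\label{expand}
\sum_Ve_V(m)\widehat I_V=e_S(m)I_S+\sum_{V<S}\big(e_V(m)-e_S(m)e_V(I_S)\big)\widehat I_V ,
\end{equation}
and likewise for $s_V$ and $\widetilde I_V$. Thus the Hirzebruch class form of \cite[Theorem 3.2]{CMS} is the assertion $MHT_y(m^\natural)=0$.

For $a\in\frac12\Z$, let $t^a$ denote $1+a(t-1)$ in $\Q[t]/(t-1)^2$.

\begin{thm}\label{first}
For every $m\in K(Y,\VV)$ and every $k$,
\begin{equation}\label{firsteq}
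T_k(m)\equiv\sum_{V\in\VV}t^{(\dim V-k)/2}\,s_V(m)\,c_k(1_V)\pmod{(1+y)^2}.
\end{equation}
Consequently $MHT_y(m)\equiv\sum_Vs_V(m)\,MHT_y(\widetilde I_V)$ modulo $(1+y)^2$.
\end{thm}

\begin{proof}
Both sides of \eqref{firsteq} are additive, so let $m=[M]$ with $M$ pure of weight $w$. A polarization gives $[\DD M]=t^{-w}[M]$.

If a Laurent polynomial satisfies $q(t)=t^aq(t^{-1})$, then $2q'(1)=aq(1)$, and so $q\equiv t^{a/2}q(1)$. By \eqref{dual}, this applies to $T_k(M)$ with $a=w-k$. Together with (a) it gives
\[
T_k(M)\equiv t^{(w-k)/2}c_k(\chi(M)).
\]

Next let $d=\dim V$ and $e(t)=e_V(M)$. We have $j_V^!=\DD j_V^*\DD$. On the smooth variety $V$, the functor $\DD$ sends the class of a variation $\VB$ to $t^{-d}[\VB^\vee]$. Hence $\chi_y(i_v^*j_V^!M)=t^{w-d}e(t^{-1})$. So $s_V(M)$ has the above symmetry with $a=w-d$, and $s_V(M)\equiv t^{(w-d)/2}e(1)$. Since $e(1)$ is the value of $\chi(M)$ on $V$, we obtain \eqref{firsteq}.

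For the last assertion, apply \eqref{firsteq} to $m-\sum_Vs_V(m)\widetilde I_V$, on which every $s_W$ vanishes.
\end{proof}

The use of duality here is modeled on the expansion of $\chi_y$ at $y=-1$ for compact manifolds; compare \cite{LW,RY}.

\subsection{Equivariant models}

From now on $Y$ is projective. Let $V$ be a smooth quasi-projective variety, $\varphi:V\to Y$ a morphism, and $\xi$ a virtual variation on $V$.

\begin{defn}\label{model}
A \emph{model} for $(V,\varphi,\xi)$ consists of a torsor $U\to V$ under a finite group $G$ and a smooth projective $G$-equivariant compactification $j:U\to P$, such that:
\begin{enumerate}
\item $D=P\setminus U$ is a simple normal crossing divisor, and an element of $G$ fixing a point preserves each component of $D$ through that point;
\item the variations occurring in $\xi$, pulled back to $U$, have unipotent local monodromies around $D$;
\item the composite $U\to Y$ extends to a morphism $\pi:P\to Y$.
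\end{enumerate}
\end{defn}

Models exist. Indeed, the monodromy groups are finitely generated, so they can be reduced modulo a suitable prime $\ell\ge3$. A quasi-unipotent matrix congruent to $1$ modulo $\ell$ is unipotent, so the cover of level $\ell$ satisfies (2). Equivariant resolution of singularities, followed by blowing up the strata of $D$, gives (1) and (3).

The class $\EE(\xi)$ of the pull-back of $\xi$ to $U$ is $G$-equivariant on $P$. For $g\in G$ put
\begin{equation}\label{tau}
\gamma_g(\xi)=ch_g\,\EE(\xi),\qquad
\tau_g=\frac{ch_g\big(\lambda_y(\Omega_P^1(\log D))\cdot\OO(-D)\big)}{ch_g(\lambda_{-1}N_g^*)}\,td(P^g).
\end{equation}
The coefficients of these classes are complex combinations of algebraic classes on $P^g$.

\begin{prop}\label{exact}
For any model,
\[
MHT_y(\varphi_!\xi)=\frac1{|G|}\sum_{g\in G}\pi_*\Psi\big(\gamma_g(\xi)\,\tau_g\cap[P^g]\big).
\]
\end{prop}

\begin{proof}
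We may take $\xi$ to be a variation $\VB$, with pull-back $\VB_U$. Then $\varphi_!\VB=(\pi_*j_!\VB_U)^G$. The quasi-isomorphism in (c) is natural, so \eqref{log} holds equivariantly. Now apply \eqref{inv}.
\end{proof}

We will need the degree zero part $\tau_g^0$ of $\tau_g$. By condition (1), near a point of $P^g$ there are analytic coordinates that are eigenfunctions of $g$, and in which $D$ is a union of coordinate hyperplanes. By \eqref{tau}, $\tau_g^0$ is a product with one factor for each coordinate $x$. If $x$ has eigenvalue $\mu$, this factor is
\begin{equation}\label{factors}
\begin{cases}
1+y&\text{if }\mu=1,\\[2pt]
(1+y\mu)/(1-\mu)&\text{if }\mu\neq1\text{ and }\{x=0\}\not\subset D,\\[2pt]
(1+y)\mu/(1-\mu)&\text{if }\mu\neq1\text{ and }\{x=0\}\subset D.
\end{cases}
\end{equation}
None of these factors is the zero polynomial.

\subsection{The main theorem}

A class on a smooth projective variety is \emph{numerically trivial} if its pairing with every algebraic class is zero. For $n\in K(Y,\VV)$, choose a model for $(V,j_V,n_V)$ for each stratum $V$.

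\begin{thm}\label{main}
Let $n\in K(Y,\VV)$, and let $\beta:Y'\to Y$ range over all morphisms from projective varieties.
\begin{enumerate}
\item $MHT_y(\beta^*n)=0$ for all $\beta$ if and only if $\gamma_g(n_V)=0$ for all $V$ and $g$.
\item $\chi_y(Y';\beta^*n)=0$ for all $\beta$ if and only if $\gamma_g(n_V)$ is numerically trivial for all $V$ and $g$.
\end{enumerate}
In particular, the conditions on $\gamma_g(n_V)$ do not depend on the models.
\end{thm}

The following lemma is used for (2).

\begin{lemma}\label{num}
Let $P$ be smooth and projective, $D$ a simple normal crossing divisor, and $\xi$ a virtual variation on $P\setminus D$. Suppose that $\chi_y^c(W;\beta^*\xi)=0$ for every morphism $\beta:W\to P\setminus D$ with $W$ smooth and quasi-projective. Then $MHT_y(j_!\xi)$ is numerically trivial.
\end{lemma}

\begin{proof}
By \eqref{log} it suffices to show that $ch\,\EE(\xi)$ is numerically trivial. If it is not, let $c$ be the least integer for which $ch_c\,\EE(\xi)$ is numerically non-trivial.

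Rational algebraic classes on $P$ are spanned by components of Chern characters of vector bundles. By the splitting principle, they are therefore spanned by push-forwards of products of very ample classes on flag bundles over $P$. So there is a general complete intersection $R$ of dimension $c$ in such a flag bundle, with projection $\beta:R\to P$, for which $\int_R\beta^*ch_c\,\EE(\xi)\ne0$.

By Bertini's theorem, $R$ is smooth and $\beta$ is transversal to the strata of $D$. Apply \eqref{log} and Riemann--Roch on $R$. The components of $ch\,\EE(\xi)$ of degree less than $c$ contribute nothing, so
\[
\chi_y^c(R\setminus\beta^{-1}D;\beta^*\xi)=(1+y)^c\int_R\beta^*ch_c\,\EE(\xi)\neq0 .
\]
This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We treat both parts together. The word \emph{trivial} will mean zero in case (1), and numerically trivial in case (2). In both cases, trivial classes remain trivial under pull-back and under multiplication by algebraic classes.

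Suppose that all $\gamma_g(n_V)$ are trivial. Partition $Y'$ into smooth locally closed subvarieties $W$, each mapping into a single stratum $V$. Pull back the torsor $U\to V$ of the chosen model to $W$. Compactify it to a model for $W\to Y'$ that maps equivariantly to $P$. By (c), the classes $\gamma_g$ of the new model are pull-backs of the $\gamma_g(n_V)$. Proposition \ref{exact}, summed over all $W$, now gives the required vanishing.

For the converse, assume the vanishing for all $\beta$. By additivity, it also holds for the extension by zero of $\beta^*n$ from any locally closed subset of $Y'$. Fix a stratum $V$ with its model $(G,U,P,D)$, and write $\gamma_g=\gamma_g(n_V)$. Suppose that some $\gamma_g$ is non-trivial. Choose such a $g$ of least order $N$, and let $H=\langle g\rangle$. The generators $h$ of $H$ all have the fixed locus $P^g$, and $\gamma_h$ is trivial for all other $h\in H$.

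Choose a component $Z$ of $P^g$ on which $\gamma_g$ is non-trivial. Let $c$ be least such that $\gamma_h|_Z$ has a non-trivial component in $H^{2c}$ for some generator $h$. Choose $a\in H^{2(\dim Z-c)}(Z;\Q)$, algebraic in case (2), so that the polynomials
\[
x_h=\int_Za\,\gamma_h\qquad(h\text{ a generator of }H)
\]
are not all zero.

If $N=1$, take $Y'=P$ and extend the pull-back of $n_V$ by zero from $U$. By \eqref{log}, the Hirzebruch class of this extension pairs with $a$ to give $x_1$ times a power of $1+y$. This contradicts the assumption, directly in case (1) and by Lemma \ref{num} in case (2).

Now let $N>1$. Then $Z\subset D$, because $G$ acts freely on $U$. We construct a base change that isolates the contribution of $Z$.

\smallskip
\emph{Step 1: the test varieties.} Fix a faithful character $\psi$ of $H$, and integers $l\ge0$ and $k>\dim P+l$. If $N=2$, take $l=0$. Let $H$ act on $B=(\PP^1)^{k+l}$ so that the affine coordinates $u_1,\dots,u_k$ have character $\psi$, and the remaining coordinates $v_1,\dots,v_l$ have character $\psi^2$. The origin $o$ is an isolated fixed point. Hence $Z\times\{o\}$ is a connected component of $(P\times B)^H$. Let $Q$ be the blow-up of $P\times B$ along this component, with exceptional divisor $e:E\to Q$ and projection $p:E\to Z$.

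In the coordinates used for \eqref{factors}, the center of the blow-up is a coordinate subspace, and it lies in $D\times B$. So $Q$ compactifies $U\times B$ with a simple normal crossing boundary. It is a model, with group $H$, for
\[
W=(U\times B)/H\ \subset\ Y'=Q/H
\]
and for the pull-back $\xi$ of $n_V$ under $W\to V$. The map $Q\to P\to Y$ descends to $Y'$. Let $\iota:W\to Y'$ be the inclusion. By Proposition \ref{exact}, $N\cdot td_*MHC_y(\iota_!\xi)$ is the image in $H_*(Y')$ of
\begin{equation}\label{test}
\sum_{h\in H}\gamma_h\,\tau'_h\cap[Q^h].
\end{equation}
Here $\gamma_h$ is pulled back from $P^h$, and $\tau_h'$ is the class \eqref{tau} for $Q$.

\smallskip
\emph{Step 2: the test class.} The components of $Q^H$ that meet $E$ are the projectivizations $E_\phi\subset E$ of the eigenbundles of the normal bundle of $Z\times\{o\}$. We index them by the character $\phi$ of the corresponding normal coordinates. Let $r\geq k$ be the rank of the eigenbundle indexed by $\psi$. Let $\zeta=-c_1(\OO(E))|_E$, and put
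\[
u=-e_*\big(p^*a\cdot\zeta^{r-2}\big),\qquad\text{so that}\qquad u|_E=p^*a\cdot\zeta^{r-1}.
\]
The class $u$ is $H$-invariant, so it comes from $H^*(Y';\Q)$.

We claim that $u$ pairs to zero with \eqref{test}. In case (1) this follows from $MHT_y(\iota_!\xi)=0$. In case (2), take a resolution $\widetilde W\to Y'$ that is an isomorphism over $W$ and has a simple normal crossing boundary. The pull-back of $u$ to $\widetilde W$ is algebraic. Indeed, up to a rational factor it is obtained from the algebraic class $u$ on $Q$ through a smooth projective variety that maps to $Q$ and is generically finite over $\widetilde W$. Lemma \ref{num} on $\widetilde W$ and the projection formula prove the claim.

\smallskip
\emph{Step 3: the pairing.} Elements $h$ that do not generate $H$ contribute nothing, because $\gamma_h$ is trivial for them. Let $h$ be a generator. The class $u$ restricts to zero on every component of $Q^h$ disjoint from $E$. It also restricts to zero on $E_\phi$ for $\phi\ne\psi$, because
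\[
\dim E_\phi\le\dim P+l-1<r-1.
\]
The remaining component $E_\psi$ is a $\PP^{r-1}$-bundle over $Z$. By the choice of $c$ and the degree of $a$,
\[
\int_{E_\psi}u\,\gamma_h\,\tau'_h=x_h\cdot(\tau'_h)^0|_{E_\psi}.
\]

We compute the last factor at the origin of the chart of $Q$ in which $E=\{u_1=0\}$. The coordinates there are $u_1$, the $u_i/u_1$ for $i>1$, the $v_j/u_1$, and further coordinates obtained from those of $P$. The $u_i/u_1$ are invariant. The $v_j/u_1$ have character $\psi$ and do not define boundary components. By \eqref{factors},
\[
(\tau'_h)^0|_{E_\psi}=\kappa_h\,(1+y)^k\,\theta_h^{\,l},\qquad\theta_h=\frac{1+y\psi(h)}{1-\psi(h)},
\]
where $\kappa_h\in\C(y)$ is non-zero and independent of $k$ and $l$. So Step 2 gives
\[
\sum_{h\text{ a generator}}x_h\,\kappa_h\,\theta_h^{\,l}=0 .
\]

If $N=2$ this sum has one term, so $x_g=0$. If $N>2$, the relation holds for every $l\ge0$. The $\theta_h$ are distinct elements of $\C(y)$, so the Vandermonde determinant shows that all $x_h$ vanish. In both cases this contradicts the choice of $a$.
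\end{proof}

\section{Characteristic classes}\label{classes}

\subsection{Formulae for proper push-forward}\label{push}

\begin{proof}[Proof of Theorems \ref{A} and \ref{genus}]
Here $Y$ need not be projective. Apply Theorem \ref{first} to $m=f_*[IC'^H_X]$ and to $m=f_*[\Q_X^H]$. The polynomial $s_V(m)$ is then $I\chi_y^s$, respectively $\chi_y^s$, of $f^{-1}(\cone L_{V,Y})$. On the open stratum we have $s_S=e_S$. The analogue of \eqref{expand} for $s_V$ gives \eqref{sym} and its companion. Taking degrees gives Theorem \ref{genus}.

If all strata are simply connected, then $m=\sum_VI_V\cdot L(V)$ for virtual mixed Hodge structures $L(V)$, by \cite[Example 3.3]{CMS}. By the uniqueness noted in \S\ref{stalks},
\[
\sum_Ve_V(m)\widehat I_V=\sum_V\chi_y(L(V))\,I_V=\sum_Vs_V(m)\widetilde I_V .
\]
So the right hand sides of \eqref{CMS} and \eqref{sym} agree, and both equal $MHT_y(m)$. The last assertion of Theorem \ref{A} is Proposition \ref{planes}.
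\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $\gamma_{V,g}=\gamma_g(m^\natural_V)$. By \eqref{expand}, the difference of the two sides is
\[
MHT_y(m^\natural)=\sum_VMHT_y(j_{V!}m_V^\natural).
\]
So (1) follows from Proposition \ref{exact}. Parts (2) and (3) are Theorem \ref{main} for $n=m^\natural$.
\end{proof}

\begin{remark}
The class $\gamma_{V,1}$ has no component of degree zero, and it records the Chern classes of the Hodge bundles. The terms with $g\ne1$ are supported on $\bar V\setminus V$, and they record ramification. If $V$ is simply connected, we may take $G_V=1$. The Hodge bundles are then trivial and $\gamma_{V,1}=0$, so we recover \eqref{CMS}.

If all $\bar V$ are smooth, then $\widehat I_V=[j_{V!}\Q_V^H]$. In that case the base-changed formula for $\chi_y$ is
\[
\chi_y(X\times_YY')=\sum_V\chi_y^c(\beta^{-1}V)\cdot\chi_y(F_V).
\]
\end{remark}

\subsection{Finite monodromy}

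For an effective class, the conditions of Theorem \ref{main} become conditions on the monodromy. We use the Lefschetz theorem in the following form \cite[Part II]{GM}: a general linear curve section of a connected smooth quasi-projective variety is connected, and its fundamental group surjects onto that of the variety.

\begin{prop}\label{single}
Let $\VB$ be an integral variation on a connected smooth quasi-projective variety $V$ of positive dimension. Let $\widetilde V$ be a smooth projective compactification with simple normal crossing boundary. The following are equivalent:
\begin{enumerate}
\item $\chi_y^c(W;\beta^*\VB)=\chi_y^c(W)\cdot\chi_y(\VB)$ for all $\beta:W\to V$ with $W$ quasi-projective;
\item for a general linear curve section $C\subset\widetilde V$, the polynomial $\delta(C\cap V;\VB)$ vanishes at one real $y<-1$, or is divisible by $(1+y)^3$;
\item $\VB$ has finite monodromy and extends to a local system on $\widetilde V$.
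\end{enumerate}
\end{prop}

\begin{proof}
Clearly (1) implies (2). Assume (2). By Proposition \ref{curve} and Corollary \ref{ineq}, the restriction of $\VB$ to $C\cap V$ has finite monodromy and extends to $C$. The curve $C$ meets every boundary component transversally, so the Lefschetz theorem gives (3).

Assume (3). A finite \'etale Galois cover of $\widetilde V$ that trivializes $\VB$ is a model. Its Hodge bundles are trivial, and no $g\neq1$ has a fixed point. So all classes $\gamma_g(\VB-\chi_y(\VB))$ vanish. Theorem \ref{main} and additivity give (1).
\end{proof}

Call a normal variety $Z$ \emph{admissible} if every local system with finite monodromy on $Z_{\rm reg}$ extends to $Z$. Smooth varieties are admissible.

\begin{thm}\label{perv}
Let $Y$ be projective, and let $M\in MHM(Y)$ be $\VV$-constructible, with composition factors $IC^H_{\bar V_i}(\VB_i)$. Assume that the $\VB_i$ are integral and that the normalizations of the $\bar V_i$ are admissible. The following are equivalent:
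\begin{enumerate}
\item $MHT_y([M]^\natural)=0$;
\item $MHT_y([M]^\natural)$ vanishes at one real $y<-1$, or modulo $(1+y)^3$;
\item each $\VB_i$ has finite monodromy and extends to a local system on the normalization of $\bar V_i$.
\end{enumerate}
The implication $(3)\Rightarrow(1)$ does not need admissibility.
\end{thm}

\begin{proof}
$(3)\Rightarrow(1)$. By additivity we may consider one factor, shifted to $IC'^H_{\bar V}(\VB)$. Let $Z$ be the normalization of $\bar V$. Take a connected finite \'etale Galois cover $Z'\to Z$, with group $G$, that trivializes the extension of $\VB$. By rigidity, the pull-back of $\VB$ is a constant variation, whose fiber $\HB$ is a Hodge structure with a $G$-action. The map $\pi:Z'\to Y$ is finite, so
\[
IC'^H_{\bar V}(\VB)=\big(\pi_*(IC'^H_{Z'}\otimes\HB)\big)^G,\qquad IC'^H_{\bar V}=(\pi_*IC'^H_{Z'})^G .
\]
The group $G$ acts freely on $Z'$. Comparing stalks gives $e_W(IC'^H_{\bar V}(\VB))=\chi_y(\HB)\,e_W(I_V)$ for all $W$. Therefore
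\[
[IC'^H_{\bar V}(\VB)]^\natural=[IC'^H_{\bar V}(\VB)]-\chi_y(\HB)\,I_V .
\]
By \eqref{inv}, both terms on the right have Hirzebruch class $|G|^{-1}\chi_y(\HB)\,\pi_*IT_y(Z')$. This proves (1).

The implication $(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(3)$. By the first part of the proof, we may discard all factors that satisfy (3). Suppose that some factors remain, and let $d\geq1$ be the largest dimension of their supports. For a remaining factor put $n=[IC'^H_{\bar V}(\VB)]^\natural$. It enters $[M]^\natural$ with the sign $(-1)^{\dim V}$.

The element $n$ is supported on $\bar V$. We have $n_V=\VB-\chi_y(\VB)$, and $\chi_y(n_W)=0$ for every $W$. By \eqref{log} on a compactification of $W$, it follows that $T_k(j_{W!}n_W)=0$ for $k\ge\dim W$. So only the terms $j_{V!}n_V$ with $\dim V=d$ contribute to $T_{d-1}([M]^\natural)$, and they all do so with the sign $(-1)^d$.

Consider one such term. Let $Z$ be the normalization of $\bar V$. Let $\widetilde V\to Z$ be a projective resolution that is an isomorphism over $V$ and has a simple normal crossing boundary, and let $\pi:\widetilde V\to Y$ be the induced map. By \eqref{log},
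\[
T_{d-1}(j_{V!}n_V)=(1-t)\sum_pt^p\,\pi_*\big(c_1(Gr_F^p\overline\VB)\cap[\widetilde V]\big).
\]

Choose an ample class $\ell$ on $Y$ whose pull-back to each of the finitely many normalizations $Z$ is very ample. Let $C\subset Z$ be the intersection of $d-1$ general hyperplanes. The map $\widetilde V\to Z$ is an isomorphism outside a subset of $Z$ of codimension at least two. So $C$ is smooth, lifts to $\widetilde V$, and is transversal to the boundary. It also meets each divisor contained in $Z\setminus V$. By \eqref{delta},
\[
\int_Y\ell^{d-1}\cap T_{d-1}(j_{V!}n_V)=\delta(C\cap V;\VB).
\]

We sum over the remaining factors of dimension $d$ and apply Corollary \ref{ineq}. By Proposition \ref{curve}, each $\VB|_{C\cap V}$ has finite monodromy and trivial local monodromies. By the Lefschetz theorem, $\VB$ has finite monodromy. Its local monodromy around each divisor in $Z\setminus V$ is trivial, so it extends to $Z_{\rm reg}$. By admissibility it extends to $Z$. Hence these factors satisfy (3), which is a contradiction.
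\end{proof}

The complexes $Rf_*\Q_X$ and $Rf_*IC_X$ are obtained from constructible complexes over $\Z$. So the variations in their composition factors are integral, and Theorem \ref{C} follows. In the next two cases $f_*[IC'^H_X]$ is, up to sign and constant variations, the class of a single mixed Hodge module.

\begin{cor}
Let $Y$ be projective.
\begin{enumerate}
\item Let $X$ be smooth and $f$ semismall, and let the normalizations of all $\bar V$ be admissible. Then \eqref{CMS} holds if and only if the local systems in the decomposition theorem for $f$, which have finite monodromy, extend to the normalizations of their supports.
\item Let $Y$ be smooth and $f$ smooth and projective. Assume that the non-constant local systems $R^jf_*\Q_X$ occur in degrees of one parity, as happens for families of complete intersections. Then $f_*T_y(X)=\chi_y(F)\cdot T_y(Y)$ if and only if $\pi_1(Y)$ acts on $H^*(F;\Q)$ through a finite group.
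\end{enumerate}
\end{cor}

We finish by showing that the two restrictions in Theorem \ref{C} are needed.

\begin{example}\emph{Cancellation between degrees.}
Let $f:X\to Y$ be an abelian scheme of relative dimension $q\ge1$ over a smooth projective variety, and let $\mathbb E=f_*\Omega^1_{X/Y}$. Here $m^\natural=m=f_*[\Q_X^H]$, and $Y$ is its own model. We have $\EE(m)=\lambda_y(\mathbb E)\cdot\lambda_{-1}(\mathbb E^*)$, so
\[
\gamma_{Y,1}=ch(\lambda_y\mathbb E)\cdot td(\mathbb E)^{-1}\cdot c_q(\mathbb E).
\]
By Theorem \ref{B}, the formula holds after every base change exactly when $c_q(\mathbb E)=0$ in rational cohomology. This applies to a non-isotrivial family of abelian surfaces over a compact Shimura curve, whose monodromy is infinite.
\end{example}

\begin{example}\emph{Ramification that leaves no trace.}
Let $\Gamma\subset PU(3,1)$ be a neat non-cocompact arithmetic lattice, and let $S$ be the corresponding ball quotient. Its toroidal compactification $P$ is smooth and projective, and the boundary $D$ is a disjoint union of abelian surfaces. These surfaces are contracted to the cusps of the Baily--Borel compactification $Y$, which is normal; see \cite{AMRT}.

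By residual finiteness, there is a normal subgroup $\Gamma'\subset\Gamma$ of finite index $N$ that does not contain a small loop around some component of $D$. Let $S'$, $P'$, $D'$ and $X$ be the corresponding spaces for $\Gamma'$, and let $f:X\to Y$ be the induced finite map. Stratify $Y$ by $S$ and the cusps. The local system $f_*\Q_{S'}$ does not extend to $Y$.

Nevertheless \eqref{CMS} holds. Point strata do not contribute to $MHT_y(m^\natural)$. So it suffices to show that the image in $Y$ of $MHT_y(j'_!\Q^H_{S'})$ is $N$ times that of $MHT_y(j_!\Q^H_S)$, where $j$ and $j'$ are the inclusions into $P$ and $P'$. By \eqref{log}, the class $td_*MHC_y(j_!\Q_S^H)$ is Poincar\'e dual to
\[
ch\big(\lambda_y\Omega_P^1(\log D)\big)\cdot td\big(T_P(-\log D)\big)\cdot\frac{D}{e^D-1}.
\]

The first two factors pull back to the corresponding classes on $P'$. Hence the part not involving $D$ is multiplied by $N$. The remaining terms are supported on $D$, so only their degree survives in $Y$. The bundle $\Omega^1_P(\log D)|_D$ is an extension of trivial bundles. This degree is therefore $(1+y)^3D^3$ times the coefficient of $x^3$ in $x/(e^x-1)$, and that coefficient is zero. The same holds on $P'$, which proves \eqref{CMS}.

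Since $f$ is finite, $f_*IC_X$ is perverse. Thus admissibility cannot be omitted from Theorem \ref{perv}. The loop chosen above gives an element $g\neq1$ with $\gamma_{S,g}\neq0$. So, by Theorem \ref{B}, the formula for this map fails after a suitable base change.
\end{example}

\end{document}
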